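\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\rB}{B}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Sel}{{\rm Sel}}
\newcommand{\rS}{{\rm S}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
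\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Bashmakov problem and fine Selmer groups]{The Bashmakov problem for elliptic curves over $\bQ$:\\ an exact formula, a distribution law and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent\small{\bf Abstract} --- We determine the intersection of $\Sha(A/k)$ with the maximal divisible subgroup of $\rH^1(k,A)$, for any abelian variety over a number field. For an elliptic curve over $\bQ$ of analytic rank $0$ it is cyclic. Among the even quadratic twists of a curve with $2$-division field of degree $6$, its $2$-part has order $2^n$ with density $2^{-n-1}$. Its $p$-part can be nontrivial at odd primes of good reduction with irreducible $p$-torsion, contrary to a theorem of \c{C}iperiani and Stix.
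\end{quotation}

\setcounter{tocdepth}{1}{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{The Bashmakov problem}
Let $A$ be an abelian variety over a number field $k$. A question going back to Bashmakov \cite{Ba} asks for the group
\[
\rB(A/k)=\Sha(A/k)\cap\Div\big(\rH^1(k,A)\big),
\]
where $\Div$ denotes the maximal divisible subgroup. Its elements are the everywhere locally soluble torsors whose fundamental exact sequence splits, see \cite{HS} and \cite{Sx} \S13.

\c{C}iperiani and Stix \cite{CS} treat elliptic curves $E/\bQ$. In positive rank $\rB(E/\bQ)=\Div(\Sha(E/\bQ))$, so the case of interest is rank $0$. In analytic rank $0$ they show that $\Div(\rH^1(\bQ,E))\cong\bQ/\bZ$, and they find $\rB(E/\bQ)\cong\bZ/3\bZ$ for the Jacobian of Selmer's cubic. Their main result, \cite{CS} Theorem A(2), includes the following assertion.
\begin{enumerate}
\item[$(\ast)$] If $E/\bQ$ has analytic rank $0$, and $p$ is an odd prime of good reduction with $E_p$ irreducible, then $\rB(E/\bQ)_{p^\infty}=0$.
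\end{enumerate}
The later papers \cite{CS2} and \cite{Cr} concern Cassels' question about the larger group of divisible elements. Here we compute $\rB$ at every prime, with no hypothesis on the reduction or on the Galois image. It turns out that $(\ast)$ is false, and that $\rB(E/\bQ)$ is unbounded in analytic rank $0$.

\subsection{Summary of results}
The \textbf{fine Selmer group} $\Sha^1(k,A_{p^\infty})$ consists of the classes in $\rH^1(k,A_{p^\infty})$ that vanish at every place. Its image in $\Sha(A/k)_{p^\infty}$ is the \textbf{fine Tate--Shafarevich group} at $p$. Wuthrich \cite{Wu} introduced this group for elliptic curves and compared it with $\Sha$, also numerically.

\begin{thmA}
Let $p$ be a prime number.
\begin{enumerate}
\item For every abelian variety $A/k$, the group $\rB(A/k)_{p^\infty}$ is the exact annihilator in $\Sha(A/k)_{p^\infty}$, under the Cassels--Tate pairing, of the fine Tate--Shafarevich group of the dual $A^t$ at $p$.
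\item Let $E/\bQ$ be an elliptic curve with finite $p^\infty$-Selmer group, and let
\[
\lambda_p:\Sha(E/\bQ)_{p^\infty}=\rH^1_\Sel(\bQ,E_{p^\infty})\longrightarrow E(\bQ_p)\otimes\bQ_p/\bZ_p\cong\bQ_p/\bZ_p
\]
be the localisation at $p$. Then $\rB(E/\bQ)_{p^\infty}$ is cyclic of order $|\im\lambda_p|$. It is generated by the class $b$ with $\langle b,-\rangle=\lambda_p$.
\end{enumerate}
\end{thmA}

In analytic rank $0$, part (2) applies to all $p$ by Kolyvagin \cite{Ko}. Then $\rB(E/\bQ)$ is cyclic, hence isotropic, and $|\rB(E/\bQ)|^2$ divides $|\Sha(E/\bQ)|$. The next theorem gives the distribution of the $2$-part and shows that this bound is sharp at $2$.

\begin{thmB}
Let $E/\bQ$ be an elliptic curve with $\Gal(\bQ(E_2)/\bQ)\cong S_3$, and let $n\geq0$. Order by $|d|$ the squarefree integers $d$ for which the twist $E^d$ has root number $+1$. Those for which the $2^\infty$-Selmer group of $E^d$ is finite and
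\[
\rB(E^d/\bQ)_{2^\infty}\cong\bZ/2^n\bZ
\]
have relative density $2^{-n-1}$. A positive proportion of them have $\Sha(E^d/\bQ)_{2^\infty}\cong(\bZ/2^n\bZ)^2$.
\end{thmB}

Burungale and Tian, \cite{BT} Theorem 1.1, prove that a CM elliptic curve over $\bQ$ with finite $p^\infty$-Selmer group, for any one prime $p$, has analytic rank $0$. Theorem B for $y^2=x^3+2$ therefore gives the following.

\begin{cor}
For every $n\geq0$ there are infinitely many elliptic curves $E/\bQ$ of analytic rank $0$ with $\rB(E/\bQ)_{2^\infty}\cong\bZ/2^n\bZ$.
\end{cor}

The same converse theorem without CM has been announced in \cite{OA}; we do not use it.

\begin{thmC}
For $p=3$ and for $p=5$ there are infinitely many elliptic curves $E/\bQ$ of analytic rank $0$, with good reduction at $p$ and irreducible $E_p$, such that $\rB(E/\bQ)_p\neq0$. The non-CM curves {\rm 1058d1} and {\rm 3364c1} have these properties for $p=5$ and $p=7$ respectively.
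\end{thmC}

\begin{rmk}
The gap in the proof of $(\ast)$ lies in Step 9 of \cite{CS} \S7.2. There certain Kolyvagin classes are said to vanish at $p$ because $p$ splits completely in the relevant ring class fields over $K$. The splitting only identifies the localisation of such a class with the Kummer image of a derived Heegner point, and this point need not be locally divisible by $p^n$. The other statements of Theorems A and B of \cite{CS} do not depend on this step.
\end{rmk}

\begin{rmk}
We obtain no distribution law at odd primes, and we do not disprove $(\ast)$ for any $p>7$. Counterexamples for all $p$ would give elements of arbitrarily large prime order in Tate--Shafarevich groups of elliptic curves over $\bQ$, whose existence is an open problem.
\end{rmk}

\subsection{Plan of the paper}
Theorem A is proved in Section~\ref{sec:dual}. It is a limit form of the classical divisibility criterion of \cite{Mi} I Lemma 6.17, which Creutz \cite{Cr} applied to Cassels' question.

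Sections~\ref{sec:alg} and \ref{sec:dist} prove Theorem B. Smith \cite{Sm} found the distribution of the $2^\infty$-Selmer groups of the twists as abstract groups, whereas we need them together with $\lambda_2$. We take from him the idea of comparing twists along a cube. We combine it with auxiliary primes that make a Selmer group free, as in \cite{CS} \S6, and with the Chebotarev theorem of Lemke Oliver and Smith \cite{LS}. The case $h=1$ of Proposition~\ref{prop:gov} is close to the governing field computations of Smith \cite{Sm16} and Morgan \cite{Mor}. The Markov chain in \S\ref{sec:first} is modelled on \cite{KMR14}.

Section~\ref{sec:ex} proves Theorem C using congruent curves, in the manner of Cremona and Mazur \cite{CM}. It is independent of Sections~\ref{sec:alg} and \ref{sec:dist}.

\subsection{Notation}
For an abelian group $M$ we write $M_n$ for the $n$-torsion and $M_{p^\infty}$ for the $p$-primary torsion. The \textbf{Kummer condition} at a place is the image of the local Kummer map, and $\rH^1_\Sel$ is the Selmer group defined by these conditions. The Galois group of the maximal extension unramified outside $S$ is $G_S$.

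We often use the following form of Poitou--Tate duality.
\begin{enumerate}
\item[(PT)] Let $M$ be a finite self-dual Galois module, with local conditions $\bL_v\supseteq\bL_v^\perp$ that are unramified for almost all $v$. Then the image of the associated Selmer group in $\bigoplus_v\bL_v/\bL_v^\perp$ is its own orthogonal complement.
\end{enumerate}

\section{The intersection as an annihilator}\label{sec:dual}

\begin{proof}[Proof of Theorem A]
\textit{Step 1:} Let $S$ be a finite set of places containing the infinite places, the places of bad reduction and those above $p$. For $v\nmid p$ the group $\rH^1(k_v,A_{p^\infty})=\rH^1(k_v,A)_{p^\infty}$ is finite, and for $v\notin S$ its unramified subgroup vanishes. So the cofinitely generated group $Y=\rH^1(G_S,A_{p^\infty})$ consists of the global classes that vanish outside $S$, and it contains $\Div(\rH^1(k,A_{p^\infty}))$. Hence
\[
\Div\big(\rH^1(k,A_{p^\infty})\big)=\Div(Y)=\bigcap_n p^nY .
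\]
The surjection $\rH^1(k,A_{p^\infty})\to\rH^1(k,A)_{p^\infty}$ has divisible kernel, so it splits. Thus $a\in\Sha(A/k)_{p^\infty}$ lies in $\rB(A/k)$ if and only if its lifts to $Y$ are divisible in $Y$ by every power of $p$.

\smallskip
\textit{Step 2:} Let $m=p^n$ kill $a$, and lift $a$ to $b\in\rH^1(G_S,A_m)$. The image of $b$ lies in $mY$ if and only if its boundary $\partial b\in\rH^2(G_S,A_m)$ vanishes. Locally $b$ maps into the divisible group $A(k_v)\otimes\bQ_p/\bZ_p$. So $\partial b$ lies in $\Sha^2_S(A_m)$, where $\Sha^i_S$ denotes the classes on $G_S$ that vanish at all $v\in S$. This group is dual to $\Sha^1_S(A^t_m)$.

Let $b'\in\Sha^1_S(A^t_m)$ have image $a'\in\Sha(A^t/k)$. Choose cocycles $\beta,\beta'$ for $b,b'$, and a cochain $\tilde\beta$ on $G_S$ with values in $A_{m^2}$ and $m\tilde\beta=\beta$. Then $d\tilde\beta$ represents $\partial b$. For $v\in S$ lift $\beta$ to a local cocycle $\tilde\beta_v$ satisfying the Kummer condition. By \cite{Mi} I \S4 we can write $d\tilde\beta\cup\beta'=d\epsilon$ on $G_S$, and the duality pairs $\partial b$ and $b'$ to
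\[
\pm\sum_{v\in S}\inv_v\big((\tilde\beta-\tilde\beta_v)\cup\beta'-\epsilon\big).
\]
Up to sign this is the definition of the Cassels--Tate pairing $\langle a,a'\rangle$ in \cite{PS} \S12.2. The places outside $S$ contribute nothing to the latter, since all cochains may be taken unramified there. So $\partial b=0$ if and only if $a$ annihilates the image of $\Sha^1_S(A^t_m)$.

\smallskip
\textit{Step 3:} Since $S$ is finite, Step 1 for $A^t$ gives $\varinjlim_n\Sha^1_S(A^t_{p^n})=\Sha^1(k,A^t_{p^\infty})$. This proves (1). In (2) the pairing on $\Sha(E/\bQ)_{p^\infty}$ is perfect, and the fine Tate--Shafarevich group is $\ker\lambda_p$. Its annihilator corresponds to the group of multiples of the character $\lambda_p$.
\end{proof}

\section{Generalized Selmer groups of quadratic twists}\label{sec:alg}

In this section and the next, $E$ is as in Theorem B and $C$ is a quadratic twist of $E$. We identify $C_2=E_2$. Let $S_0$ consist of $\infty$, $2$ and the bad primes of $E$. A prime $q\notin S_0$ has \textbf{type $t$} if $\Frob_q$ has order $t$ on $E_2$. We recall three facts.
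\begin{enumerate}
\item[(a)] The Tate pairing on $\rH^1(\bQ_v,E_2)$ comes from an $\bF_2$-valued quadratic form, for which the Kummer conditions of all twists are maximal isotropic. The sum of these forms vanishes on global classes. See \cite{PR} \S4 and \cite{KMR13} \S5.
\item[(b)] If $q$ has type $2$, then $\rH^1(\bQ_q,E_2)$ is a hyperbolic plane. Its two isotropic lines are the unramified line and the Kummer condition of the twists ramified at $q$, by \cite{MR} Lemma 2.11.
\item[(c)] If $q$ has type $3$, then $\rH^i(\bQ_q,E_2)=0$ for all $i$, by local duality and the Euler characteristic formula. The same follows for successive extensions of copies of $E_2$.
\end{enumerate}

\subsection{The place $2$}
The lattice $\Lambda=\rH^1(\bQ_2,T_2C)/\text{torsion}$ has rank $2$. The Tate pairing on it is symmetric and unimodular, and it is even by (a). The image of the Kummer map is spanned by a primitive isotropic vector $e$, which we complete to a hyperbolic basis $e,f$.

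Let $M=C_{2^N}$. Let $\bL^-\subseteq\bL^+\subseteq\rH^1(\bQ_2,M)$ be the images of the torsion subgroup of $\rH^1(\bQ_2,T_2C)$ and of the whole group. They are also the preimages of $0$ and of $\Div(\rH^1(\bQ_2,C_{2^\infty}))$. By local duality they are orthogonal complements, and $\bL^+/\bL^-=\Lambda/2^N$. The Kummer condition is $\bL^-+\langle e\rangle$, and $\lambda_2$ is the $e$-coordinate.

For $N=1$, let $\rS^\pm(C)\subseteq\rH^1(\bQ,E_2)$ be defined by $\bL^\pm$ at $2$ and by the Kummer conditions elsewhere. Let $\rS'(C)\subseteq\rS^+(C)$ be the kernel of the $e$-coordinate. We put
\[
\rho(C)=\dim\rS^-(C),\qquad r=\dim\rS'(C).
\]
By (PT) we have $\dim\rS^+(C)=\rho(C)+1$.

\subsection{A matrix for the Selmer group}
Fix $N\geq3$. A finite set $\Sigma$ of odd primes of good reduction is \textbf{auxiliary} for $C$ if its members split completely in $\bQ(C_{2^{N+1}})$ and $\rS^+(C)$ injects into $\bigoplus_{\ell\in\Sigma}\rH^1(\bQ_\ell,E_2)$. For such a set put
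\[
\cH=\Lambda/2^N\oplus\bigoplus_{\ell\in\Sigma}\rH^1(\bQ_\ell,M),\qquad g=2|\Sigma|+1 .
\]
The pairing on $\rH^1(\bQ_\ell,M)=\rH^1(\bQ_\ell,\bZ/2^N)\otimes M$ is the tensor product of two perfect alternating pairings of rank $2$, because $-1$ is a $2^N$-th power in $\bQ_\ell$. So the unramified classes form an isotropic summand with an isotropic complement.

We can therefore choose a hyperbolic basis $(e_i,f_i)_{0\leq i<g}$ of $\cH$ as follows. We take $(e_0,f_0)=(e,f)$. The vectors $e_1,\dots,e_{g-1}$ span the unramified classes at $\Sigma$, and $e_1,\dots,e_r$ reduce modulo $2$ to a basis of the localisation of $\rS'(C)$ at $\Sigma$. Set
\[
(x_i,y_i)=(e_i,f_i)\ \text{ for } i\leq r,\qquad (x_i,y_i)=(f_i,e_i)\ \text{ for } i>r .
\]
Let $\cS\subseteq\rH^1(\bQ,M)$ be defined by $\bL^+$ at $2$, no condition at $\Sigma$, and the Kummer conditions elsewhere.

\begin{lem}\label{lem:matrix}
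The $\bZ/2^N$-module $\cS$ has a unique basis $c_0,\dots,c_{g-1}$ whose images in $\cH$ have the form
\[
\loc c_j=x_j+\sum_i\omega_{ij}y_i .
\]
The matrix $\Omega=(\omega_{ij})$ is alternating modulo $2^{N-1}$, and $\Omega^\circ=(\omega_{ij})_{0\leq i,j\leq r}$ has the following properties.
\begin{enumerate}
\item The group $\rH^1_\Sel(\bQ,C_{2^{N-1}})$ is the kernel of $\Omega^\circ$ on $(\bZ/2^{N-1})^{r+1}$, and $\lambda_2$ is the coordinate with index $0$.
\item The entries $\omega_{ij}$ with $1\leq i,j\leq r$ are even. Put $\bar u=(\omega_{0j}\bmod2)_{1\leq j\leq r}$. Then $\rho(C)=r$ if $\bar u=0$, and $\rho(C)=r-1$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
By (PT) the image of $\cS$ in $\cH$ is isotropic of order $2^{Ng}$. For the first claim it thus suffices to show that $\cS\to\cH/\langle y_i\rangle$ is injective. We have $\rH^1(\bQ,M)_2=\rH^1(\bQ,E_2)$, and each local condition pulls back to its analogue for $E_2$. So we may check injectivity with coefficients $E_2$.

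The image of $\rS'(C)$ in $\cH/2$ has a basis $e_j+\bar u_jf_0$, $1\leq j\leq r$, for some $\bar u_j\in\bF_2$. A class $c$ with $\loc c\in\langle y_i\rangle$ is orthogonal to these vectors, so its coordinates at $f_1,\dots,f_r$ vanish. Then $c$ is unramified at $\Sigma$, and so lies in $\rS'(C)$. Its coordinates at $e_1,\dots,e_r$ vanish too, and hence $c=0$.

This also shows that $c_1,\dots,c_r$ reduce to the above basis of $\rS'(C)$, which gives (2). Isotropy gives $\omega_{ij}=-\omega_{ji}$, so $\Omega$ is alternating modulo $2^{N-1}$. Finally, $\sum t_jc_j$ is a Selmer class if and only if all its $f$-coordinates vanish. This means that $t_j=0$ for $j>r$ and $\Omega^\circ t=0$. Passing to the $2^{N-1}$-torsion gives (1).
\end{proof}

\subsection{Cubes of twists}\label{sec:cubes}
Keep $C$, $\Sigma$ and the basis of $\cH$. Let $S\supseteq S_0\cup\Sigma$ be a finite set of places such that the bad primes of $C$ outside $S$ have type $3$. Fix a decomposition group at each place. A \textbf{marked twist} is a pair $\mu=(m,\eta)$ with $\eta\in\{\pm1\}^{\Sigma\cup\{2\}}$, where $m\in\bQ^\ast/\bQ^{\ast2}$ is a product of primes of type $3$ outside $S$ and is a square at all $v\in S$. The marked twists form a group.

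The module $C^m_{2^N}$ is $M$ twisted by the character of $\bQ(\sqrt m)$. At the places of $S$ it equals $M$, with the same local conditions. By (c) the groups $\rS^\pm$ and $\rS'$ do not change. So Lemma~\ref{lem:matrix} applies to $C^m$ with the same basis of $\cH$. It still applies if we multiply the localisation at $v$ by $\eta_v$, which only changes the isomorphism $C^m\cong C$ over $\bQ_v$. We call the resulting matrix $\Omega(\mu)$. Its reduction modulo $2$ does not depend on $\mu$.

Let $1\leq h\leq N-2$, let $b_{ij}$ for $i<j$ be integers that are not all even, and set
\begin{equation}\label{eq:psi}
\psi(\Omega)=\exp\Big(\frac{2\pi\sqrt{-1}}{2^{h+1}}\sum_{i<j}b_{ij}\omega_{ij}\Big).
\end{equation}
Fix marked twists $\mu_i=(m_i,\eta_i)$, $1\leq i<h$, with the $m_i$ independent, and fix a prime $q_0\notin S$ of type $3$. Let $Q$ consist of $q_0$, the prime factors of the $m_i$, and the bad primes of $C$ outside $S$. Let $q\notin S\cup Q$ be a variable prime of type $3$ such that $q_0q$ is a square at $S$. We put $\mu_h=(m_h,\eta_h)=(q_0q,\eta)$ and
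\[
\Pi(q,\eta)=\prod_{I\subseteq\{1,\dots,h\}}\psi\Big(\Omega\big({\textstyle\prod_{i\in I}\mu_i}\big)\Big)^{(-1)^{|I|}} .
\]

\begin{prop}\label{prop:gov}
There are a Galois extension $K/\bQ$, unramified outside $S\cup Q$ and of degree bounded in terms of $g$ and $h$, and a class function $\Phi$ on $\Gal(K/\bQ)$ with $|\Phi|\leq1$, such that:
\begin{enumerate}
\item for all $q$ as above, the average of $\Pi(q,\eta)$ over $\eta$ is $\Phi(\Frob_q)$;
\item $K$ contains $\bQ(E_2)$, and $\Phi$ is supported on elements of order $3$ on $E_2$;
\item $\Phi$ is orthogonal to all characters of degree $1$.
\end{enumerate}
\end{prop}

\begin{proof}
\textit{Step 1:} We interpolate the $2^h$ matrices. Let $\Gamma=\Gal(\bQ(\sqrt{m_1},\dots,\sqrt{m_h})/\bQ)$, with basis $\gamma_1,\dots,\gamma_h$ dual to the $m_i$. Let $R=(\bZ/2^N)[\Gamma]$, with Galois acting by multiplication. The module $M\otimes R$ is self-dual, and $\rH^1(\bQ_v,M\otimes R)=\rH^1(\bQ_v,M)\otimes R$ for $v\in S$. Define $\cS_R\subseteq\rH^1(G_{S\cup Q\cup\{q\}},M\otimes R)$ by tensoring the conditions for $\cS$ at $S$ with $R$. By (c) no condition is needed at $Q\cup\{q\}$. In the map $\cS_R\to\cH\otimes R$ we multiply the component at $v$ by $\beta_v$, the product of those $\gamma_i$ with $\eta_{i,v}=-1$.

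The socle of the $R$-module $M\otimes R$ is $E_2$, and all composition factors of the Galois module are $E_2$. Since $E_2$ has no invariants, the socle of $\rH^1(\bQ,M\otimes R)$ is $\rH^1(\bQ,E_2)$. The map $\cS_R\to(\cH/\langle y_i\rangle)\otimes R$ is injective on socles by the proof of Lemma~\ref{lem:matrix}. It is therefore injective, and bijective by (PT). We obtain a basis $\mathbf c_j$ of $\cS_R$ with
\[
\loc\mathbf c_j=x_j+\sum_i\mathbf w_{ij}y_i,\qquad\mathbf w_{ij}\in R .
\]
By uniqueness, the characters of $\Gamma$ map $(\mathbf w_{ij})$ to the matrices $\Omega(\prod_{i\in I}\mu_i)$. Their alternating sum is $2^h$ times the coefficient of $\gamma_1\cdots\gamma_h$. Hence $\Pi(q,\eta)=(-1)^\Theta$, where $\Theta\in\bF_2$ is this coefficient of $\sum b_{ij}\mathbf w_{ij}$, taken modulo $2$.

\smallskip
\textit{Step 2:} From now on we work modulo $2$. Write $R/2=R_0\oplus R_0\epsilon$, with $R_0=\bF_2[\Gamma_0]$, $\Gamma_0=\langle\gamma_1,\dots,\gamma_{h-1}\rangle$ and $\epsilon=1+\gamma_h$. Give $V=E_2\otimes R_0$ the $R_0$-bilinear Weil pairing followed by the coefficient of $\gamma_1\cdots\gamma_{h-1}$. This pairing is perfect and Galois invariant. Let $\kappa$ be the $\bF_2$-valued character of $\bQ(\sqrt{q_0q})$.

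Represent $\mathbf c_j$ modulo $2$ by a cocycle $a_j+\epsilon a_j'$. Then $a_j$ is a cocycle with values in $V$, and
\begin{equation}\label{eq:lift}
da_j'=\kappa\cup a_j .
\end{equation}
The classes of the $a_j$ come from the basis of Step 1 for $\mu_1,\dots,\mu_{h-1}$. So we may fix the cocycles $a_j$ independently of $q$ and $\eta$. Put
\[
\xi=\sum_{i<j}b_{ij}\,a_j\cup a_i,\qquad\zeta=\sum_{i<j}b_{ij}\,a_j'\cup a_i,\qquad\text{so that } d\zeta=\kappa\cup\xi .
\]
At $v\in S$ the character $\kappa$ vanishes, and $a_j'$ and $\zeta$ restrict to cocycles.

If $\loc\mathbf c_j=z_j+\epsilon z_j'$, then the coefficient of $\epsilon$ in $\mathbf w_{ij}$ is $\langle z_j',z_i\rangle\in R_0$. Write $\eta_v=(-1)^{\theta_v}$ and $\beta_v=\beta_v^0(1+\theta_v\epsilon)$ with $\beta_v^0\in\Gamma_0$. The components of $z_j$ and $z_j'$ at $v$ are $\beta_v^0a_j$ and $\beta_v^0(a_j'+\theta_va_j)$. The conditions at the places of $S$ outside $\Sigma\cup\{2\}$ are isotropic. Therefore
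\begin{equation}\label{eq:theta}
\Theta=\sum_{v\in S}\inv_v\zeta+\sum_{v\in\Sigma\cup\{2\}}\theta_v\inv_v\xi .
\end{equation}
Two solutions of \eqref{eq:lift} on $G_{S\cup Q\cup\{q\}}$ differ by a cocycle. By reciprocity and (c) they give the same first sum in \eqref{eq:theta}. So that sum does not depend on $\eta$. If $\inv_v\xi\neq0$ for some $v\in\Sigma\cup\{2\}$, the average over $\eta$ vanishes and we take $\Phi=0$.

\smallskip
\textit{Step 3:} Otherwise all local invariants of $\xi$ vanish, and $\xi=d\phi$ for a cochain $\phi$. Let $K_1$ be the field cut out by $V$ and the $a_j$. Then $\xi$ defines a central extension $\tilde G$ of $\Gal(K_1/\bQ)$ by $\bF_2$, and $\phi$ defines a homomorphism $\Gal_\bQ\to\tilde G$. After adding a quadratic character to $\phi$, this homomorphism is unramified outside $S\cup Q$. The choice of $\phi$ does not involve $q$.

Reciprocity for the cocycle $\zeta+\kappa\cup\phi$ shows that $\Theta$ is the sum of its invariants at $Q\cup\{q\}$. At such a place $v$, fact (c) gives $a_i=dw_i$ locally, for a unique $w_i\in V$. Adding the coboundary of $\sum b_{ij}a_j'\cup w_i$, we find that the local class is $\kappa\cup\phi_v$, where
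\[
\phi_v=\phi+\sum_{i<j}b_{ij}\,a_j\cup w_i
\]
is a local quadratic character. For $v\in Q$ it does not depend on $q$. The resulting Hilbert symbol is then a constant times a power of $\big(\frac qv\big)$. For $v=q$ the character is unramified, and the invariant is $\phi_q(\Frob_q)$.

Thus $\Pi(q,\eta)=\Phi_0(\sigma)$ for every Frobenius element $\sigma$ above $q$, where
\[
\Phi_0(\sigma)=\pm\chi(\sigma)\,(-1)^{\phi(\sigma)+\sum b_{ij}\langle a_j(\sigma),\,\sigma(\sigma-1)^{-1}a_i(\sigma)\rangle}.
\]
Here the sign is fixed, and $\chi$ is a fixed character with $\chi^2=1$, unramified outside $S\cup Q$. We use this formula for all $\sigma$ of order $3$ on $E_2$, and put $\Phi_0(\sigma)=0$ otherwise. Let $K$ be cut out by $\chi$ and the map to $\tilde G$, and let $\Phi$ be the average of $\Phi_0$ over conjugacy classes. Then (1) and (2) hold.

\smallskip
\textit{Step 4:} The field $K_0=\bQ(V)$ has Galois group $S_3\times\Gamma_0$. We claim that $(a_j):\Gal_{K_0}\to V^g$ is surjective. Its image is a Galois submodule, and so an $R_0$-submodule. By Nakayama's lemma it suffices to treat the quotient $E_2^g$. The images of the $a_j$ in $\rH^1(\bQ,E_2)$ are linearly independent, as their localisations are. They remain independent over $K_0$, since the normal subgroup of order $3$ forces $\rH^1(K_0/\bQ,E_2)=0$. As $E_2$ is absolutely irreducible, the claim follows.

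Pick $i<j$ with $b_{ij}$ odd. Choose $\sigma,\tau\in\Gal_{K_0}$ whose images in $V^g$ are supported at $j$ and at $i$ respectively, with $\langle a_j(\sigma),a_i(\tau)\rangle=1$. Then $\xi(\sigma,\tau)=1$ and $\xi(\tau,\sigma)=0$. So the commutator $[\sigma,\tau]$ generates the central $\bF_2\subseteq\tilde G$, and translation by it changes the sign of $\Phi$. This proves (3).
\end{proof}

\section{The distribution of the $2$-primary part}\label{sec:dist}

\subsection{Random twists}\label{sec:model}
Let $\cD(X)$ be the set of squarefree $d$ with $|d|\leq X$. All terms $o(1)$ refer to $X\to\infty$.

Fix $\nu\geq1$ and a type $t\in\{2,3\}$. Cut the interval from $\exp((\log X)^{1/4})$ to $\exp((\log X)^{1/2})$ into intervals $I_1,\dots,I_\nu$ of equal mass for $dx/(x\log x)$. Cut each of these into short intervals $(x,x']$ with $x'/x-1\asymp1/\log X$. Choose independently a short interval $J_i=(X_i,X_i']$ in each $I_i$, with probability proportional to its mass. Then choose, uniformly and independently, $d_0\in\cD(X/\prod X_i)$ and primes $q_i\in J_i$ of type $t$. The law of $d_0$ does not depend on $t$.

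\begin{lem}\label{lem:model}
The law of $d=d_0q_1\cdots q_\nu$ differs from the uniform law on $\cD(X)$ by $o(1)$ in total variation.
\end{lem}

\begin{proof}
The sums of $1/q$ over the primes of type $t$ in the $I_i$ are all asymptotic to one quantity $L\asymp\log\log X$. By the Chebotarev theorem for $\bQ(E_2)$ with its classical error term, every possible tuple $(d_0,q_1,\dots,q_\nu)$ has probability $(1+o(1))/(L^\nu|\cD(X)|)$. By the Tur\'an--Kubilius inequality, almost all $d\in\cD(X)$ have $(1+o(1))L$ prime factors of type $t$ in each $I_i$. Each such $d$ receives mass $(1+o(1))/|\cD(X)|$.
\end{proof}

Let $S$ consist of $S_0$, the prime factors of $d_0$, and possibly a bounded number of primes larger than $X$ chosen independently. Let $\alpha_i$ be the class of $q_i$ in $\prod_{v\in S}\bQ_v^\ast/\bQ_v^{\ast2}$. A \textbf{cell} is obtained by fixing $d_0$, $S$, the $J_i$ and the $\alpha_i$. In a cell the $q_i$ are independent and uniform in certain sets $\cP_i$.

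With probability $1-o(1)$ no $q_i$ lies in $S$ and $|S|\leq2\log\log X$. Then $\alpha_i$ lies in a group $U$ of unit classes of order at most $(\log X)^2$, dual to the group of quadratic characters unramified outside $S$. Hence, with probability $1-o(1)$,
\begin{equation}\label{eq:large}
|\cP_i|\geq X_i(\log X)^{-5}.
\end{equation}
We discard all other cells. The condition that a prime has class $\alpha_i$ is detected by an average, with signs, of the characters of $U$.

\begin{lem}\label{lem:cheb}
Fix $n$ and $s$. For each $X$ let $D_1,\dots,D_s$ be random integers, not necessarily independent, with $0<|D_i|\leq2X$. Assume that $\Pr(a\mid D_i)\ll a^{-1/2}$, uniformly in $X$ and in squarefree $a$. Then the following holds with probability $1-o(1)$. For every Galois extension $K/\bQ$ of degree at most $n$, unramified outside $S_0$ and the divisors of $\prod D_i$, and every nontrivial irreducible character $\chi$ of $\Gal(K/\bQ)$,
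\[
\Big|\sum_{q\leq x}\chi(\Frob_q)\Big|\leq x\exp\big(-(\log X)^{1/9}\big)\qquad\text{for all }x\geq\exp\big((\log X)^{1/4}\big).
\]
\end{lem}

\begin{proof}
We may assume that $\chi$ is faithful. We use \cite{LS} Theorem 1.9 in the following form. For fixed $0<\delta<1$ there is $c>0$ such that all but $O(\Delta^{2\delta})$ Galois fields $K$ of degree at most $n$ and absolute discriminant $\Delta_K\leq\Delta$ satisfy
\[
\Big|\sum_{q\leq x}\chi(\Frob_q)\Big|\leq x\exp(-c\sqrt{\log x})\qquad\text{for all }x\geq(\log\Delta_K)^{2+n/(2\delta)}
\]
and all faithful irreducible $\chi\neq1$. The exceptional set does not depend on $\Delta$.

Let $a_K$ be the product of the ramified primes outside $S_0$, so that $\Delta_K\ll a_K^n$. Our fields have $\log\Delta_K\ll\log X$, which settles the unexceptional ones. If $a_K$ divides $\prod D_i$, then some $D_i$ is divisible by a divisor of $a_K$ of size at least $a_K^{1/s}$. This has probability $\ll a_K^{-1/(3s)}\ll\Delta_K^{-1/(3ns)}$. For $\delta=1/(7ns)$ the sum of these bounds over the exceptional fields converges. So, with probability arbitrarily close to $1$, only a fixed finite set of exceptional fields occurs. For these the classical Chebotarev theorem suffices.
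\end{proof}

\subsection{The first layer}\label{sec:first}
The root number of $E^d$ is $+1$ if and only if $\dim\rH^1_\Sel(\bQ,E^d_2)$ is even, by \cite{Mon} and $E(\bQ)_2=0$. By \cite{Sm} Theorem 1.5 this dimension has a limiting probability distribution, and the even values have total mass $1/2$. In particular the laws of $\rho(E^d)$ are tight. We use nothing else from \cite{Sm}.

\begin{prop}\label{prop:first}
Among the twists of root number $+1$, those with $\rho(E^d)=j$ have a density $\pi_j$. These densities satisfy $\sum_j\pi_j=1$ and $\pi_{j-1}=(2^j-1)\pi_j$.
\end{prop}

\begin{proof}
\textit{Step 1:} Consider a system of maximal isotropic local conditions for $E_2$ that has the Kummer condition of a twist at $2$. The groups $\rS^\pm$ and the number $\rho$ make sense for it. By (a) and (PT), the image of $\rS^+$ in the plane $\bL^+/\bL^-$ is one of the two isotropic lines. So these lines, used as conditions at $2$, define the Selmer groups $\rS^-$ and $\rS^+$ in some order.

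The same argument applies at a prime $q$ of type $2$. Switching from the unramified line to the other line lowers the dimension of either Selmer group by $1$ if $\loc_q$ is nonzero on it, and raises it by $1$ otherwise. Suppose that $\loc_q:\rS^+\to\bF_2$ is a uniformly random functional. Then $\rho$ moves from $j$ to $j-1$, $j$ and $j+1$ with respective probabilities
\[
1-2^{-j},\qquad2^{-j-1},\qquad2^{-j-1}.
\]
This Markov chain $P$ is irreducible and aperiodic. By detailed balance its invariant law is the law $\pi$ of the statement.

\smallskip
\textit{Step 2:} Take $\nu=2$ in \S\ref{sec:model}, with no extra primes in $S$. Write $\sgn$ and $\chi_2$ for the nontrivial irreducible characters of $S_3$. The indicator functions of types $2$ and $3$ are $(1-\sgn)/2$ and $(1+\sgn-\chi_2)/3$. By Lemma~\ref{lem:cheb}, given $d_0$, each $\alpha_i$ is asymptotically uniform on a coset of $\ker(\sgn)\subseteq U$ that depends only on $t$. So $\alpha_1\alpha_2$ is asymptotically uniform on $\ker(\sgn)$, for either $t$.

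Take the Kummer conditions of $E^d$ at $S$ and the unramified conditions elsewhere. This system depends only on $d_0$ and $\alpha_1\alpha_2$, so its law is asymptotically the same for $t=2$ and $t=3$. For $t=3$ it is the system of $E^d$, by (c). For $t=2$ the system of $E^d$ arises from it by switching at $q_1$ and at $q_2$, by (b). Two switches preserve the parity of the Selmer rank.

Both switches asymptotically follow $P$. Indeed, a nonzero $c\in\rS^+$ cuts out an $S_4$-extension. For $q$ of type $2$ we have $\loc_qc=0$ if $\Frob_q$ is a transposition, and $\loc_qc\neq0$ if it is a $4$-cycle. So $(-1)^{\loc_qc}$, extended by zero to the other types, is half the difference of the two irreducible characters of degree $3$. These stay irreducible after quadratic twisting. By \eqref{eq:large} and Lemma~\ref{lem:cheb}, applied to $d_0$ and $q_1$, the average of this sign over $\cP_i$ is $o(1)$.

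\smallskip
\textit{Step 3:} Let $p_X(j)$ be the proportion of $d\in\cD(X)$ with root number $+1$ and $\rho(E^d)=j$. Lemma~\ref{lem:model} for both types, together with Step 2, gives $p_X(j)=(p_XP^2)(j)+o(1)$ for every $j$. By tightness, every limit point of $2p_X$ is a probability law invariant under $P^2$. It must be $\pi$.
\end{proof}

\subsection{The higher layers}

\begin{proof}[Proof of Theorem B]
Fix $N\geq3$ and $s\geq1$. Use \S\ref{sec:model} with $\nu=N-2$ and $t=3$. Include in $S$ primes $\ell_1,\dots,\ell_s$ chosen uniformly and independently in $(X,2X]$. Let $\Sigma$ be the set of those $\ell_i$ that split completely in $\bQ(E^d_{2^{N+1}})$. By (c), the set $\Sigma$, the groups $\rS^\pm$ and $\rS'$, and the root number are constant on each cell.

\smallskip
\textit{Step 1:} We show that the probability that $\Sigma$ is auxiliary tends to $1$ when first $X\to\infty$ and then $s\to\infty$. Let $K=\bQ(E_{2^{N+1}})$. The finitely many nonzero classes in $\rH^1(K/\bQ,E_2)$ are unramified outside $S_0$, and each is nonzero at a set of primes of type $2$ of positive density. Almost all $d$ have a prime factor in each of these sets. Then, by (b), none of these classes lies in $\rS^+(E^d)$.

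Any other nonzero class restricts to a surjection $\Gal_K\to E_2$, and so remains nonzero over $K(\sqrt d)$. Let such a class lie in $\rS^+(E^d)$. By Lemma~\ref{lem:cheb}, each $\ell_i$ splits completely in $K(\sqrt d)$ and detects the class with probability at least some $c_N>0$. So $\Sigma$ fails to be auxiliary with conditional probability at most $2^{\rho+1}(1-c_N)^s$. The claim follows from tightness.

\smallskip
\textit{Step 2:} Take a cell for which $\Sigma$ is auxiliary. Fix $d^\ast$ in the cell, and a basis of $\cH$ for $E^{d^\ast}$. Attach independent uniform signs $\eta_i\in\{\pm1\}^{\Sigma\cup\{2\}}$ to the $q_i$, and consider the random matrix $\Omega=\Omega(d/d^\ast,\prod\eta_i)$. Its reduction modulo $2$ is constant. We claim that, outside a set of cells of probability $o(1)$, the matrix $\Omega$ modulo $2^{N-1}$ is asymptotically uniform among the alternating matrices with this reduction.

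Since $g\leq2s+1$, it suffices to show that $\psi(\Omega)$ has mean $o(1)$ for each $\psi$ as in \eqref{eq:psi}. For $i\leq h$ let $(q_i',\eta_i')$ be an independent copy of $(q_i,\eta_i)$ in the cell. Applying the Cauchy--Schwarz inequality once in each of these $h$ variables gives
\[
\big|\mathbb E\,\psi(\Omega)\big|^{2^h}\leq\mathbb E\,\Pi(q_h',\eta_h\eta_h')+o(1).
\]
Here $\Pi$ is the product of \S\ref{sec:cubes} for $C=E^d$, with the basis transported by $\prod\eta_i$, with $\mu_i=(q_iq_i',\eta_i\eta_i')$ and $q_0=q_h$. The error accounts for the events $q_i=q_i'$.

Average first over $(q_h',\eta_h')$. By Proposition~\ref{prop:gov} the result is, up to $o(1)$, the mean of $\Phi(\Frob_q)$ over $\cP_h$. The function $\Phi$ vanishes at primes of types $1$ and $2$, and its product with any character of $U$ has no trivial constituent. Apply Lemma~\ref{lem:cheb} to $d_0$, the $\ell_i$, the $q_i$ and $q_1',\dots,q_{h-1}'$. This is allowed because $q_i'$ has the same law as $q_i$. Together with \eqref{eq:large}, it shows that with probability $1-o(1)$ the mean is
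\[
\ll(\log X)^5\exp\big(-(\log X)^{1/9}\big)=o(1).
\]
Averaging over the cells proves the claim.

\smallskip
\textit{Step 3:} Now restrict to root number $+1$. Modulo $2$ the alternating matrix $\Omega^\circ$ of size $r+1$ has a kernel of even dimension, so $r$ is odd. By Lemma~\ref{lem:matrix}(2) and Proposition~\ref{prop:first}, the limiting probability of $\bar u\neq0$, given $r$, is
\begin{equation}\label{eq:u}
\pi_{r-1}/(\pi_{r-1}+\pi_r)=1-2^{-r}.
\end{equation}
By Step 2, given $r$ and $\bar u$, the limiting law of $\Omega^\circ$ modulo $2^{N-1}$ is that of
\[
W=\begin{pmatrix}0&u^{T}\\-u&2W'\end{pmatrix}.
\]
Here $W'$ is a Haar random alternating $r\times r$ matrix over $\bZ_2$, and $u$ is an independent Haar random lift of $\bar u$.

Almost surely $W'$ has rank $r-1$. Let $z\in\bZ_2^r$ generate its kernel; almost surely $u^Tz\neq0$. The kernel of $W$ on $(\bQ_2/\bZ_2)^{r+1}$ consists of the pairs $(t_0,t)$ with $2W't=t_0u$ and $u^Tt=0$. The image of $2W'$ on $(\bQ_2/\bZ_2)^r$ is the annihilator of $z$, so the first equation is soluble exactly when $t_0\,u^Tz=0$. The second can then be arranged by adding an element of $z\otimes\bQ_2/\bZ_2$ to $t$. Thus the kernel is finite, and its projection to $t_0$ has order $2^{v_2(u^Tz)}$.

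By invariance under ${\rm GL}_r(\bZ_2)$, the reduction of $z$ is uniform among the nonzero vectors of $\bF_2^r$. By \eqref{eq:u}, the number $u^Tz$ is therefore odd with probability
\[
(1-2^{-r})\cdot\frac{2^{r-1}}{2^r-1}=\frac12 .
\]
Given $z$ and $\bar u$, it is Haar distributed in its class modulo $2$. Hence, for every odd $r$, its valuation is $n$ with probability $2^{-n-1}$.

\smallskip
\textit{Step 4:} Suppose that the kernel of $\Omega^\circ$ modulo $2^{N-1}$ is killed by $2^{N-2}$. Then by Lemma~\ref{lem:matrix}(1) it is the whole $2^\infty$-Selmer group. By Theorem A(2), its projection to $t_0$ has the order of $\rB(E^d/\bQ)_{2^\infty}$. In the same way the kernel of $W$ is read off modulo $2^{N-1}$, with a probability that tends to $1$ as $N\to\infty$. Letting $X$, then $s$, and then $N$ tend to infinity gives the density $2^{-n-1}$.

The case $r=1$ has probability $\pi_0+\pi_1>0$. In that case the kernel of $W$ is $(\bZ_2/u)^2$, which proves the last assertion.
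\end{proof}

\section{Examples: odd primes of good reduction}\label{sec:ex}

\subsection{Congruent curves}

\begin{lem}\label{lem:crit}
Let $E,F$ be elliptic curves over $\bQ$, with $E$ of analytic rank $0$. Suppose that an isomorphism $F_p\cong E_p$ maps the Kummer conditions of $F$ into those of $E$, that $F(\bQ_p)_p=0$, and that some $P\in F(\bQ)$ is not in $pF(\bQ_p)$. Then $\rB(E/\bQ)_p\neq0$.
\end{lem}

\begin{proof}
The Kummer class of $P$ lies in $\rH^1_\Sel(\bQ,E_p)$ and is nonzero at $p$. Since $E(\bQ_p)_p=0$, it stays nonzero in $\rH^1(\bQ_p,E_{p^\infty})$. So $\lambda_p\neq0$, and Theorem A(2) applies.
\end{proof}

\begin{rmk}
One can also see this without the Cassels--Tate pairing. By (PT), the $p$-Selmer group of $E$ with no condition at $p$ maps onto a line in the plane $\rH^1(\bQ_p,E_p)$. The class of $P$ shows that this is the Kummer line. So every class in $\rH^1(\bQ,E)_p$ that vanishes away from $p$ lies in $\Sha(E/\bQ)$. This applies to the $p$-torsion of $\Div(\rH^1(\bQ,E))\cong\bQ/\bZ$.
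\end{rmk}

In our families $F$ has additive reduction at $p$, so we need to compare the Kummer conditions there.

\begin{lem}\label{lem:local}
Let $p$ be odd, let $E/\bQ_p$ have good supersingular reduction, and let $F/\bQ_p$ have the same $j$-invariant. Then any Galois isomorphism $F_p\cong E_p$ maps the Kummer condition of $F$ into that of $E$.
\end{lem}

\begin{proof}
By \cite{Se} \S1.11, the field $K=\bQ_p(E_p)$ has degree prime to $p$ and ramification index $p^2-1$. For its normalised valuation $v$, the nonzero points of $E_p$ have valuation $1$ in the formal group $\hat E$. Automorphisms act faithfully on the $p$-torsion, so $F\cong E$ over $K$. Every class in $E(K)/p$ is represented by a point $t$ of $\hat E$.

The Kummer class of $t$ is a homomorphism $\Gal_K\to E_p$. Compose it with the projection to $E_p/Z$, for a subgroup $Z$ of order $p$. Suppose that this character is ramified, with field $K'$ and ramification break $i$. Then $K'$ is generated by a preimage $t'$ of $t$ under the isogeny $E/Z\to E$ of degree $p$. By Weierstrass preparation, the nonzero points of its kernel have valuation $p$, and $v_{K'}(t')=v(t)$. For a generator $\sigma$ of $\Gal(K'/K)$ we obtain
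\[
p^2=v_{K'}(\sigma t'-t')\geq v_{K'}(t')+i=v(t)+i .
\]
So the characters coming from $E(\bQ_p)$ have break at most $1$, and those coming from $F(\bQ_p)$ have break at most $p^2-1$.

We have $p\,v(p)/(p-1)=p^2+p$. A character of order $p$ and break at most $1$ is therefore the Kummer character of a unit of level at least $p^2+p-1$, see \cite{FV} III \S2. A character of break at most $p^2-1$ kills such units under local reciprocity. Hence the two Kummer conditions are orthogonal over $K$, and so over $\bQ_p$. The Kummer condition of $E$ is its own orthogonal complement.
\end{proof}

\subsection{Two infinite families}
Let $m$ be an integer, and let $\ell$ and $q$ be primes, as in the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
&p=3&p=5\\\hline
\ell&\ell\equiv5\bmod8&\ell\equiv7\bmod12\\
q&27\ell^2+8m^2&175\ell^2+60\ell m+648m^2\\
E&y^2=x^3+4\ell^2q^3x&y^2=x^3-9\ell^4q^4\\
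F&y^2=x^3-108\ell^2qx&y^2=x^3-5^5(18\ell q)^2\\
P\in F(\bQ)&(2q,\ 8mq)&\big(18q,\ 18q(5\ell+108m)\big)
\end{array}
\]
Then $q\equiv3\bmod8$ and $q\equiv7\bmod12$ respectively. For instance, $m=1$ gives $(\ell,q)=(5,683)$ and $(7,9643)$.

By \cite{LSX} Corollary 1.3, a primitive positive definite binary quadratic form represents infinitely many primes with its first variable a prime in a given residue class, provided that there is no local obstruction. Both forms are primitive and positive definite. Their values are prime to the modulus, and for $\ell=1$ they have at most two zeros modulo any odd prime. So each column contains infinitely many curves $E$.

\begin{prop}\label{prop:families}
Each curve $E$ in the table has analytic rank $0$, good reduction at $p$, irreducible $E_p$, and $\rB(E/\bQ)_p\neq0$.
\end{prop}

\begin{proof}
\textit{Step 1:} For $p=3$ we descend by the $2$-isogeny between the curves $y^2=x^3+Dx$ with $D=4\ell^2q^3$ and $D=-\ell^2q^3$. The two Selmer groups consist of the squarefree $d\mid D$ for which
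\[
dU^4+(D/d)V^4=Z^2
\]
is everywhere locally soluble. If $\ell\mid d$, then $-D/\ell^2$ must be a square modulo $\ell$. But $\big(\frac{\pm q}{\ell}\big)=\big(\frac2\ell\big)=-1$, so $\ell\nmid d$. After multiplying by the class $D$ of the $2$-torsion point we may assume $q\nmid d$. Solubility at $q$ then forces $\big(\frac dq\big)=1$. Now $d\in\{1,2\}$ if $D>0$, and $d=\pm1$ if $D<0$. Since $q\equiv3\bmod8$ we get $d=1$. So both Selmer groups come from torsion, and the $2^\infty$-Selmer group of $E$ is finite.

\smallskip
\textit{Step 2:} For $p=5$ we descend by the $3$-isogeny between $E$ and $E':y^2=x^3+3n^2$, where $n=9\ell^2q^2$. The two Selmer groups lie in the kernel of the norm on $K^\ast/K^{\ast3}$, for $K=\bQ(\sqrt{-1})$ and $K=\bQ(\sqrt3)$. Neither $-1$ nor $3$ is a square at $2$, $\ell$ or $q$, so the local cohomology of both isogeny kernels vanishes there. Thus Selmer classes are unramified outside $3$. Both fields have class number $1$ and a single prime above $3$. With the norm condition this shows that Selmer classes are represented by units.

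Only the subgroup generated by $2+\sqrt3$ remains. If this class is in the Selmer group, then $y+n\sqrt3=(2+\sqrt3)(a+b\sqrt3)^3$ for some $y,a,b\in\bQ_3$, so
\[
n=a^3+6a^2b+9ab^2+6b^3 .
\]
The nonzero values of this Eisenstein form have valuation $0$ or $1$ modulo $3$, whereas $v_3(n)=2$. Hence the $3$-Selmer group of $E$ vanishes.

In both cases $E$ has CM, so it has analytic rank $0$ by \cite{BT} Theorem 1.1.

\smallskip
\textit{Step 3:} The curve $E$ has good supersingular reduction at $p$, so $E_p$ is irreducible even over $\bQ_p$. By \cite{CF} Theorem 1.2, the curves $y^2=x^3+ax$ and $y^2=x^3-x/(3a)$ have isomorphic $3$-torsion, and the curves $y^2=x^3+b$ and $y^2=x^3+4/(5b)$ have isomorphic $5$-torsion. Scaling the coefficients by $(6\ell q)^4$ and $(15\ell q)^6$ gives $F_p\cong E_p$.

At $p$ the Kummer conditions are compared by Lemma~\ref{lem:local}. At a prime $v\neq p$, CM theory shows that inertia acts on $T_pE$ and $T_pF$ with determinant $1$, through groups of order dividing $8$ if $p=3$ and $12$ if $p=5$. Such a group, if nontrivial, fixes no nonzero $p$-torsion point. So either both curves have good reduction and both conditions are the unramified one, or $\rH^1(\bQ_v,E_p)=0$.

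\smallskip
\textit{Step 4:} The equation of $F$ is minimal at $p$, of type ${\rm III}^\ast$ for $p=3$ and ${\rm II}^\ast$ for $p=5$. So the quotient of $F(\bQ_p)$ by its formal group has order $6$ or $5$. Since $x(P)$ is a $p$-adic unit, $P$ reduces to a nonzero smooth point, which has order $p$. Hence $P\notin pF(\bQ_p)$, and Lemma~\ref{lem:crit} applies.
\end{proof}

\subsection{Two curves without complex multiplication}
These examples rely on published tables. The curves $E=\text{1058d1}$ and $E=\text{3364c1}$ have analytic rank $0$. They are congruent modulo $p=5$ and $p=7$ to $F=\text{1058c1}$ and $F=\text{10092c1}$ respectively, see \cite{CM} Table 1 and \cite{Fi}. The Tamagawa numbers of all four curves are prime to the relevant $p$, so the Kummer conditions away from $p$ are the unramified ones. At $p$ the curves have good reduction, and the conditions agree by Raynaud's uniqueness of the finite flat model. Direct computation gives the following data.
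\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
&p=5&p=7\\\hline
F&y^2+xy+y=x^3+2&29y^2=x^3+x^2-50x+129\\
|F(\bF_p)|&9&11\\
P_1,\ P_2&(-1,1),\ (4,6)&(\tfrac{17}4,\tfrac58),\ (\tfrac{209}{36},\tfrac{331}{216})\\
\text{Frobenius polynomial}&T^2+2T+3\text{ at }3&T^2+4T+5\text{ at }5
\end{array}
\]
The polynomials are irreducible modulo $p$, so $E_p$ is irreducible. The points $P_1$ and $P_2$ are congruent modulo $p$ but not modulo $p^2$. Thus $P=P_1-P_2$ topologically generates the formal group $\hat F(p\bZ_p)\cong\bZ_p$, whose index in $F(\bQ_p)$ is prime to $p$. Lemma~\ref{lem:crit} gives $\rB(E/\bQ)_p\neq0$. Together with Proposition~\ref{prop:families}, this proves Theorem C. \qed

\end{document}
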